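\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assump}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dist}{\mathsf d}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}

\title{The exact weak order of the Euler scheme with H\"older or Lipschitz coefficients, and the density of a McKean-Vlasov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak order of the Euler scheme for uniformly elliptic diffusions and McKean-Vlasov equations with rough bounded coefficients. For $\alpha$-H\"older coefficients, $0<\alpha<1$, the order is $\alpha$. This is twice the classical order of Mikulevi\v cius and Platen, and it cannot be improved. For Lipschitz coefficients the order is one, with no logarithmic loss. When the law enters only through the drift, the same orders hold pointwise for the density, provided the grid is refined near the terminal time, which requires no additional steps. Error bounds for kernel particle estimators follow. The proofs rest on the fact that two consecutive positions of the scheme are almost exchangeable.
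\end{abstract}

\section{Introduction}

\subsection{Motivation}

Write $\mathcal P_1$ for the probability measures on $\R^d$ with a finite first moment. Fix $T>0$, $\mu_0\in\mathcal P_1$, a drift $b$ and a diffusion matrix $a=\sigma\sigma^\top$, both defined on $[0,T]\times\R^d\times\mathcal P_1$. We wish to compute the solution of the nonlinear Fokker-Planck equation
$$\partial_t\mu+\mathrm{div}\big(b(\cdot,\cdot,\mu)\mu\big)=\tfrac12\sum_{i,j=1}^d\partial^2_{ij}\big(a_{ij}(\cdot,\cdot,\mu)\mu\big),\qquad \mu_{t=0}=\mu_0,$$
that is, the marginal laws of the McKean-Vlasov equation
\begin{equation}\label{mkv}
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t,\qquad \mu_t=\mathcal L(X_t).
\end{equation}
Ordinary diffusions are the case where $a$ and $b$ do not depend on the measure. To our knowledge, our main results are new already in that case.

The method of Bossy and Talay \cite{BT97} and Antonelli and Kohatsu-Higa \cite{AK02} simulates $N$ interacting Euler schemes with step $h$ and smooths their empirical measure. Hoffmann and Liu \cite{HL} analyse it by nonparametric statistics. For a density with $k$ derivatives they obtain the error $N^{-k/(2k+d)}+h$, and they select the bandwidth without knowing $k$. The term $h$ comes from an estimate of Gobet and Labart \cite{GL08}, in the line of \cite{TT90,BT96}, which requires three bounded space derivatives of the coefficients. Yet adaptive estimators matter most when there is little regularity, and one experiment in \cite{HL} uses a force that is only Lipschitz. This raises a basic question: \emph{what is the weak order of the Euler scheme when the coefficients are only Lipschitz or H\"older continuous?}

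The reference bound is due to Mikulevi\v cius and Platen \cite{MP91}, see also \cite[Section 14.1]{KP92}. For $\alpha$-H\"older coefficients and test functions of class $\mathcal C^{2+\alpha}$, the weak error is $O(h^{\alpha/2})$. Konakov and Menozzi \cite{KMe17} prove almost the same order for densities. For Lipschitz coefficients these bounds do not go beyond the strong order $1/2$. Order one in Wasserstein distance, up to a logarithm, is obtained in \cite{AJK15} with two bounded derivatives. Better orders for rough drifts are known when the noise is additive \cite{BJ22,Ho24}, where the laws involved are much more regular. For McKean-Vlasov equations, Frikha and Song \cite{FS25} treat irregular coefficients and reach order one in the smooth case, and Yin and Sun \cite{YS26} obtain order $1/2$ for densities. We know of no earlier result that passes the order $\alpha/2$ for a general $\alpha$-H\"older diffusion matrix.

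\subsection{Results and organisation of the paper}

Section \ref{sec:main} contains the assumptions and the upper bounds. Theorem \ref{thm:weak} shows that the weak error is $O(h^\alpha)$ for $\alpha$-H\"older coefficients. It covers H\"older, Lipschitz and bounded variation test functions, and the law may enter both coefficients. Theorem \ref{thm:density} concerns the density. Its error is of order $h^{\alpha/2}$ on the uniform grid, and of order $h^\alpha$ on a graded grid with the same number of steps, up to a logarithm if $a$ depends on the law. Theorem \ref{thm:lip} gives order one for Lipschitz coefficients, and Corollary \ref{cor:part} draws the consequences for the particle estimator. Accuracy $\varepsilon$ thus takes $\varepsilon^{-1/\alpha}$ time steps, where the classical bound asks for $\varepsilon^{-2/\alpha}$.

The mechanism is the following. Let $X$ and $Y$ be the positions of the scheme at the beginning of a step and at a later time in that step. Let $F$ be the Hessian of the solution of the backward Kolmogorov equation. The weak error is governed by $\E[(a(X)-a(Y)):F(Y)]$, and taking absolute values gives $h^{\alpha/2}$. We write instead
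\begin{equation}\label{split}
(a(X)-a(Y)):F(Y)=\tfrac12(a(X)-a(Y)):(F(Y)-F(X))+\tfrac12(a(X)-a(Y)):(F(X)+F(Y)).
\end{equation}
The first term is a product of two increments, each of size $h^{\alpha/2}$. The second is antisymmetric in $(X,Y)$, so its mean would vanish if the pair were exchangeable. We prove that $(X,Y)$ and $(Y,X)$ are at distance $O(h^{\alpha/2})$ in total variation, so this term also contributes $h^\alpha$. In the Lipschitz case the pointwise estimates lose a logarithm, and we replace them by a local energy inequality for the density of the scheme.

Several ingredients are borrowed. The symmetrisation is that of Stein's exchangeable pairs \cite{St86}. The doubling of an order by du\-al\-ity recalls the Aubin-Nitsche argument for finite elements, and the regularity of the forward law is already exploited for additive noise in \cite{BJ22}. The discrete parametrix and the Gaussian upper bound for the scheme go back to \cite{KMa00,LM10}. Graded grids are a standard remedy for irregular terminal data \cite{Ge02}.

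Section \ref{sec:ex} gives examples, which show in particular that the exponents are optimal. All proofs are in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Notation and assumptions}

We write $\langle\nu,f\rangle=\int f\,d\nu$ and $A:A'=\mathrm{Tr}(A^\top A')$, and $\star$ is convolution. A measure and its density carry the same name. For $0<\beta<1$ let
$$\mathcal H_\beta=\big\{f:\ |f(x)-f(y)|\le\max(|x-y|^\beta,|x-y|)\big\},\qquad \mathcal H_2=\big\{f\in\mathcal C^2:\ |\nabla f|\le1,\ |\nabla^2f|\le1\big\}.$$
For each of these classes set $\dist_\beta(\mu,\nu)=\sup_{f\in\mathcal H_\beta}|\langle\mu-\nu,f\rangle|$. The Wasserstein distance satisfies $\dist_2\le\mathcal W_1\le\dist_\beta$ for $0<\beta<1$.

\begin{assump}\label{A1}
We have $\mu_0\in\mathcal P_1$, $|b|\le L$ and $L^{-1}I\le a\le LI$ for some $L\ge1$.
\end{assump}

\begin{assump}[H\"older coefficients]\label{A2}
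For some $\alpha\in(0,1)$ and for $\phi=a$ and $\phi=b$,
$$|\phi(t,x,\mu)-\phi(t',x',\mu')|\le L\big(|t-t'|^\alpha+|x-x'|^\alpha+\dist_\alpha(\mu,\mu')\big).$$
\end{assump}

\begin{assump}[Lipschitz coefficients]\label{A3}
For $\phi=a$ and $\phi=b$,
$$|\phi(t,x,\mu)-\phi(t',x',\mu')|\le L\big(|t-t'|+|x-x'|+\dist_2(\mu,\mu')\big).$$
\end{assump}

Consider a coefficient $\int\widetilde\phi(t,x,y)\mu(dy)$ with $\widetilde\phi$ bounded. It satisfies Assumption \ref{A2} if $\widetilde\phi$ is $\alpha$-H\"older. It satisfies Assumption \ref{A3} if $\widetilde\phi$ is Lipschitz and has two bounded continuous derivatives in $y$. Lipschitz functions of such integrals are covered too. Under Assumption \ref{A1}, Assumption \ref{A3} implies Assumption \ref{A2} for every $\alpha<1$, with a larger $L$.

A weak solution of \eqref{mkv} exists by the usual compactness argument; see \cite{CF22} for well-posedness with H\"older coefficients. Our bounds apply to any weak solution, so they also show that the marginals $\mu_t$ are unique.

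Let $g(A,\cdot)$ be the centred Gaussian density with covariance $A$. Put $\gamma_t=g(\Lambda tI,\cdot)$ and $\gamma_0=\delta_0$. The constants $C$ and $\Lambda$ depend only on $d,T,L$ and the exponents $\alpha,\beta$, and may increase from one occurrence to the next. They do not depend on $\mu_0$.

\subsection{Construction of the scheme and of the estimator}

Take $M\ge2$ steps and set $h=T/M$. We use two grids $(t_k)_{0\le k\le M}$:
$$\text{the \emph{uniform} grid }\ t_k=kh,\qquad\text{the \emph{graded} grid }\ t_k=T\big(1-(1-k/M)^3\big).$$
Put $h_k=t_{k+1}-t_k$. The Euler scheme starts from $\bar X_0\sim\mu_0$ and is defined for $t\in[t_k,t_{k+1}]$ by
\begin{equation}\label{euler}
\bar X_t=\bar X_{t_k}+(t-t_k)\,b(t_k,\bar X_{t_k},\bar\mu_{t_k})+\sigma(t_k,\bar X_{t_k},\bar\mu_{t_k})(B_t-B_{t_k}),\qquad\bar\mu_t=\mathcal L(\bar X_t).
\end{equation}
Without dependence on the law, this is the ordinary Euler scheme.

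The particle scheme $(\bar X^1,\dots,\bar X^N)$ follows the same recursion with independent initial values and Brownian motions, and with $\bar\mu_{t_k}$ replaced by $\bar\mu^N_{t_k}=N^{-1}\sum_i\delta_{\bar X^i_{t_k}}$. Given a bounded integrable kernel $K$ and a bandwidth $\eta>0$, the estimator of \cite{HL} is
$$\widehat\mu_T(x)=K_\eta\star\bar\mu_T^N(x),\qquad K_\eta=\eta^{-d}K(\eta^{-1}\cdot).$$

\subsection{Convergence results}

\begin{theorem}\label{thm:weak}
Let Assumptions \ref{A1} and \ref{A2} hold. On either grid, for $0<\beta\le\alpha$,
$$\max_{m\le M}\dist_\beta(\bar\mu_{t_m},\mu_{t_m})\le Ch^{(\alpha+\beta)/2}.$$
In particular $\max_m\mathcal W_1(\bar\mu_{t_m},\mu_{t_m})\le Ch^\alpha$. Moreover, if $f$ is bounded and has finite total variation $|Df|(\R^d)$, then
$$\big|\E f(\bar X_T)-\E f(X_T)\big|\le C\big(|f|_\infty+|Df|(\R^d)\big)h^\alpha .$$
\end{theorem}

We add three comments. {\bf 1)} The order $\alpha$ holds for indicators of sets of finite perimeter, hence for the Kolmogorov distance when $d=1$. {\bf 2)} The coefficients of \cite{MP91} are only $\alpha/2$-H\"older in time, and ours are $\alpha$-H\"older. This is necessary: when $a$ depends on $t$ alone, the error on the variance is the error of a Riemann sum. For autonomous equations the two hypotheses coincide. {\bf 3)} Nothing is assumed about the time regularity of $t\mapsto a(t,x,\mu_t)$ beyond Assumption \ref{A2}. The required gain for the flow $(\mu_t)$ is part of the proof.

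\begin{theorem}\label{thm:density}
Let Assumptions \ref{A1} and \ref{A2} hold. For all $x\in\R^d$,
$$|\bar\mu_T(x)-\mu_T(x)|\le C\rho\;\mu_0\star\gamma_T(x),$$
where
$$\rho=\begin{cases}h^{\alpha/2}&\text{on the uniform grid},\\ h^\alpha&\text{on the graded grid, if $a$ does not depend on the measure},\\ h^\alpha\log M&\text{on the graded grid, in general}.\end{cases}$$
\end{theorem}

Integration gives the same bounds in total variation. On the uniform grid the error is dominated by the last few steps, which smooth the density at scale $\sqrt h$. The graded grid removes this effect. We do not know whether the logarithm in the third case is needed.

\subsection{Lipschitz coefficients and the particle estimator}

\begin{theorem}\label{thm:lip}
Let Assumptions \ref{A1} and \ref{A3} hold. On either grid,
$$\max_{m\le M}\dist_2(\bar\mu_{t_m},\mu_{t_m})\le Ch.$$
On the graded grid, if $a$ does not depend on the measure, then for all $x\in\R^d$,
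$$|\bar\mu_T(x)-\mu_T(x)|\le Ch\;\mu_0\star\gamma_T(x).$$
\end{theorem}

For elliptic equations with bounded coefficients, the weak order one of \cite{TT90} therefore holds under It\^o's Lipschitz condition. At a fixed time, so does the order one of \cite{BT96,GL08} for the density, on the graded grid.

\begin{coro}\label{cor:part}
Let Assumption \ref{A1} hold, together with Assumption \ref{A2} or Assumption \ref{A3}; in the second case put $\alpha=1$. Suppose that $a$ does not depend on the measure and that $b(t,x,\mu)=\int\widetilde b(t,x,y)\mu(dy)$ with $|\widetilde b|\le L$. On the graded grid, for every bounded measurable $f$,
$$\E\big|\langle\bar\mu^N_T-\mu_T,f\rangle\big|\le C|f|_\infty\big(N^{-1/2}+h^\alpha\big).$$
If $N\eta^d\ge1$, then for all $x\in\R^d$, with $C_K$ depending also on $K$,
$$\E\big|\widehat\mu_T(x)-\mu_T(x)\big|\le|K_\eta\star\mu_T(x)-\mu_T(x)|+C_K\big((N\eta^d)^{-1/2}+h^\alpha\big).$$
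\end{coro}

For $\alpha=1$ this is the bound of \cite{HL} on the mean absolute error, with a Lipschitz condition in $x$ in place of three derivatives. No relation between $N$ and $h$ is imposed. The new part is the term $h^\alpha$; the sampling error is handled by a known entropy argument \cite{JW16,La18}, related to the change of measure in \cite{DH22}.

\section{Examples}\label{sec:ex}

\subsection{A double layer potential with a Lipschitz force}

One experiment of \cite{HL} takes $d=1$, $\sigma=1$ and
$$b(x,\mu)=2(1-|x|){\bf 1}_{\{|x|\le1\}}+\int U'(x-y)\mu(dy),\qquad U(x)=-e^{-x^2}+2e^{-2x^2}.$$
This drift is outside the hypotheses of that paper and satisfies Assumption \ref{A3}. Corollary \ref{cor:part} applies with $\alpha=1$, and still applies if $\sigma=1$ is replaced by any bounded Lipschitz function that is bounded away from zero. The Burgers example of \cite{HL} has a discontinuous kernel and is not covered.

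\subsection{Weierstrass coefficients and optimality}

Let $0<\alpha<1$ and
$$\varrho(x)=1+\delta\sum_{j\ge0}2^{-j\alpha}\cos(2^jx),\qquad w(x)=\sum_{j\ge0}\epsilon_j2^{-j\alpha}\cos(2^jx),$$
where $\epsilon_j\in\{-1,1\}$ and $\delta>0$ is so small that $\frac12\le\varrho\le\frac32$. Both functions are $\alpha$-H\"older. Let $\theta\ge0$ be a nonzero Lipschitz function supported in $[T/4,T/2]$. With independent Brownian motions $B$ and $B'$, consider
\begin{align}
dX_t&=\sqrt{2/\varrho(X_t)}\,dB_t,&X_0&\sim(2\pi)^{-1}\varrho\,{\bf 1}_{[0,2\pi]},\label{ex1}\\
dX'_t&=\theta(t)w(X_t)\,dt+dB'_t,&X'_0&=0.\label{ex2}
\end{align}

\begin{theorem}\label{thm:lower}
\emph{(i)} For equation \eqref{ex1} on the uniform grid there is $c>0$ such that, for all large $M$ and all $0<\beta\le\alpha$,
$$\dist_\beta(\bar\mu_T,\mu_T)\ge ch^{(\alpha+\beta)/2}\qquad\text{and}\qquad\int|\bar\mu_T-\mu_T|\,dx\ge ch^{\alpha/2}.$$
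\emph{(ii)} For each of the two grids there are signs $(\epsilon_j)$ such that the scheme for \eqref{ex1}--\eqref{ex2} satisfies
$$\limsup_{M\to\infty}h^{-\alpha}\big|\E\bar X'_T-\E X'_T\big|>0.$$
\end{theorem}

Hence all exponents in Theorems \ref{thm:weak} and \ref{thm:density} are optimal. By (ii), the order $\alpha$ cannot be exceeded even for the mean.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Enlarging $\Lambda$, we have $|z|^\theta\gamma_s(z)\le Cs^{\theta/2}\gamma_s(z)$ for fixed $\theta\ge0$; this is used without comment. Let $A,A'$ have spectra in $[s/L,Ls]$ and let $|v|,|v'|\le Ls$, with $s\le T$. For $i=0,1$ we have $|\nabla^ig(A,z-v)|\le Cs^{-i/2}\gamma_s(z)$ and, by the mean value theorem,
\begin{equation}\label{gauss}
\big|\nabla^ig(A,z-v)-\nabla^ig(A',z-v')\big|\le Cs^{-i/2}\Big(\frac{|A-A'|}{s}+\frac{|v-v'|}{\sqrt s}\Big)\gamma_s(z).
\end{equation}

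Both grids satisfy $h\le h_0\le3h$ and $h_k\le h_{k-1}\le7h_k$. Hence $h_k\le t_k$ and $t_{k+1}\le2t_k$ for $k\ge1$. When a terminal index $m$ is fixed we write $s_k=t_m-t_k$. Then $h_k\le s_k$, and $s_k\le8s_{k+1}$ for $k\le m-2$. On the graded grid, $h_k\le3h(1-t_k/T)^{2/3}$.

If $\phi$ is nonincreasing in both arguments, then
\begin{equation}\label{sums}
\sum_{k<m}h_k\phi(s_k,t_{k+1})\le\int_0^{t_m}\phi(t_m-t,t)\,dt .
\end{equation}
We shall also use Gronwall's lemma in the following form. If $0<\theta\le1$ and nonnegative numbers satisfy $x_m\le A+C\sum_{k<m}h_k(t_m-t_k)^{\theta-1}x_k$ for all $m$, then $\max_mx_m\le CA$. To see this, multiply by $e^{-\lambda t_m}$ with $\lambda$ large and use \eqref{sums}.

Write
$$\sfa(t,x)=a(t,x,\mu_t),\quad\sfb(t,x)=b(t,x,\mu_t),\quad a_k(x)=a(t_k,x,\bar\mu_{t_k}),\quad b_k(x)=b(t_k,x,\bar\mu_{t_k}),$$
and $\mathcal A_t=\frac12\sfa:\nabla^2+\sfb\cdot\nabla$. The coefficients are bounded, so $\dist_\alpha(\mu_t,\mu_{t'})\le C|t-t'|^{\alpha/2}$. Thus $\sfa$ and $\sfb$ are $\alpha$-H\"older in $x$ and $\alpha/2$-H\"older in $t$. For such operators we use two classical facts, see \cite[Chapter IV]{LSU} and \cite[Chapters IV and VII]{Li96}.

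\medskip\noindent{\bf (F1)} The operator $\partial_t+\mathcal A_t$ has a continuous fundamental solution $p(t,x;t',y)$, which is a transition density. With $s=t'-t$, it satisfies $p\le C\gamma_s(y-x)$ and
$$\big|p(t,x;t',y)-g(s\,\sfa(t,x),y-x)\big|\le Cs^{\alpha/2}\gamma_s(y-x).$$

\noindent{\bf (F2)} Let $Q=[0,\tau)\times B_r$ and $Q'=[0,\tau')\times B_{r'}$ with $\tau'<\tau$ and $r'<r$. If $(\partial_t+\mathcal A_t)v=R$ in $Q$, then, in parabolic H\"older norms and with constants depending also on the cylinders,
$$|v|_{\mathcal C^{2+\alpha}(Q')}\le C\big(\sup_Q|v|+|R|_{\mathcal C^\alpha(Q)}\big),\qquad|\nabla^2v|_{L^{d+2}(Q')}\le C\big(\sup_Q|v|+\sup_Q|R|\big).$$

Let $P_{t,t'}$ be the operator with kernel $p$. It\^o's formula gives $\langle\mu_{t'},f\rangle=\langle\mu_t,P_{t,t'}f\rangle$. The transition density of the scheme from $t_k$ to $t_k+\tau$ is
$$q_k(\tau;x,y)=g\big(\tau a_k(x),y-x-\tau b_k(x)\big),\qquad0<\tau\le h_k.$$
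Put $D_k=\dist_\alpha(\bar\mu_{t_k},\mu_{t_k})$, which is finite. By (F1) and \eqref{gauss},
\begin{equation}\label{onestep}
\big|q_k(\tau;x,y)-p(t_k,x;t_k+\tau,y)\big|\le C(\tau^{\alpha/2}+D_k)\gamma_\tau(y-x),
\end{equation}
and $D_k$ can be omitted if $a$ does not depend on the measure.

\subsection{Proof of Theorems \ref{thm:weak} and \ref{thm:density}}

Fix $m\ge1$ and a function $f$ that is bounded and measurable or belongs to some $\mathcal H_\beta$. Put $u(t,\cdot)=P_{t,t_m}f$. Then
\begin{equation}\label{tele}
\langle\bar\mu_{t_m}-\mu_{t_m},f\rangle=\sum_{k<m}e_k,\qquad e_k=\E\big[u(t_{k+1},\bar X_{t_{k+1}})-u(t_k,\bar X_{t_k})\big].
\end{equation}
We measure the oscillation of $f$ at scale $\sqrt s$ by
$$W_s(x)=\inf_{c\in\R}\gamma_s\star|f-c|(x),\qquad\Gamma_k=\langle\mu_0\star\gamma_{t_k},W_{s_k}\rangle .$$
Up to enlarging $\Lambda$, we have
\begin{equation}\label{slow}
\gamma_\tau\star W_{s'}(y)\le CW_s(x)\qquad\text{if }\ 0\le\tau\le Cs,\quad s/C\le s'\le Cs,\quad|x-y|\le C\sqrt s,
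\end{equation}
because this holds for each fixed $c$. Both theorems follow from the next estimate.

\begin{prop}\label{prop:local}
Let Assumptions \ref{A1} and \ref{A2} hold. For $0\le k<m$,
$$|e_k|\le C\frac{h_k}{s_k}\Big[h_k^{\alpha/2}\Big(h_k^{\alpha/2}+\sqrt{\frac{h_k}{s_k}}+\sqrt{\frac{h_k}{t_{k+1}}}\Big)+D_k\Big]\Gamma_k.$$
If $a$ does not depend on the measure, $D_k$ can be replaced by $\sqrt{s_k}\,D_k$.
\end{prop}

Its proof uses three lemmas. The first bounds the gradient of the density of the scheme, which has a finite gradient although the true density need not.

\begin{lemma}\label{lem:dens}
For $k\ge1$,
$$\bar\mu_{t_k}\le C\,\mu_0\star\gamma_{t_k},\qquad|\nabla\bar\mu_{t_k}|\le C\big(t_k^{-1/2}+h_{k-1}^{(\alpha-1)/2}\big)\,\mu_0\star\gamma_{t_k}.$$
\end{lemma}

\begin{proof}
Fix $y$ and put $A_j=\sum_{i=j}^{k-1}h_ia_i(y)$, with $A_k=0$. Replace the steps of the scheme one at a time by centred Gaussian steps with covariance frozen at $y$. For every $y'$ this gives
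$$\bar\mu_{t_k}(y')=\int g(A_0,y'-x)\mu_0(dx)+\sum_{j<k}\int R_j(x,y')\,\bar\mu_{t_j}(dx),$$
where
$$R_j(x,y')=g\big(h_ja_j(x)+A_{j+1},\,y'-x-h_jb_j(x)\big)-g(A_j,y'-x).$$
We differentiate in $y'$ with $y$ fixed, and only then set $y'=y$. The two covariances in $R_j$ differ by $h_j(a_j(x)-a_j(y))$. With $\tau_j=t_k-t_j$, \eqref{gauss} gives for $i=0,1$
$$|\nabla^i_{y'}R_j(x,y)|\le Ch_j\tau_j^{-i/2}\big(|x-y|^\alpha\tau_j^{-1}+\tau_j^{-1/2}\big)\gamma_{\tau_j}(y-x)\le Ch_j\tau_j^{(\alpha-i)/2-1}\gamma_{\tau_j}(y-x).$$
Keep $\Lambda$ fixed from here on. The case $i=0$ and the semigroup property show by induction that $\bar\mu_{t_k}\le c_k\,\mu_0\star\gamma_{t_k}$, where $c_0=1$ and $c_k=C+C\sum_{j<k}h_j\tau_j^{\alpha/2-1}c_j$. Gronwall's lemma bounds $c_k$. The case $i=1$ then gives the second estimate, since $\alpha<1$ and
\[\sum_{j<k}h_j\tau_j^{(\alpha-3)/2}\le h_{k-1}^{(\alpha-1)/2}+\int_{h_{k-1}}^\infty s^{(\alpha-3)/2}ds\le Ch_{k-1}^{(\alpha-1)/2}.\qedhere\]
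\end{proof}

The second lemma expresses the near exchangeability.

\begin{lemma}\label{lem:exch}
Let $k\ge1$, $t\in(t_k,t_{k+1}]$, $X=\bar X_{t_k}$ and $Y=\bar X_t$. Let $\vartheta=\alpha$ under Assumption \ref{A2}, or $\vartheta=1$ under Assumption \ref{A3}. Suppose that $\Theta(x,y)=-\Theta(y,x)$ and
$$|\Theta(x,y)|\le\big(|x-y|^\vartheta+|x-y|\big)\big(V(x)+V(y)\big)$$
for a bounded function $V\ge0$. Then
$$|\E\Theta(X,Y)|\le Ch_k^{\vartheta/2}\int\Big(h_k^{\vartheta/2}\bar\mu_{t_k}+h_k^{1/2}|\nabla\bar\mu_{t_k}|\Big)\sup_{0\le\tau\le h_k}\gamma_\tau\star V\;dx.$$
\end{lemma}

\begin{proof}
Put $\tau=t-t_k$. The pair has density $\pi(x,y)=\bar\mu_{t_k}(x)q_k(\tau;x,y)$, and antisymmetry gives
$$\E\Theta(X,Y)=\tfrac12\iint\Theta(x,y)\big(\pi(x,y)-\pi(y,x)\big)\,dx\,dy.$$
Let $z=y-x$. Since $g(A,\cdot)$ is even, \eqref{gauss} yields
$$|q_k(\tau;x,y)-q_k(\tau;y,x)|\le C(|z|^\vartheta+\sqrt\tau)\gamma_\tau(z).$$
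Therefore
$$|\pi(x,y)-\pi(y,x)|\le C\Big(\tau^{\vartheta/2}\bar\mu_{t_k}(y)+\tau^{1/2}\int_0^1|\nabla\bar\mu_{t_k}|(x+\theta z)\,d\theta\Big)\gamma_\tau(z).$$
Multiply by the bound on $\Theta$, absorb the powers of $|z|$, and take $x'=x+\theta z$ and $z$ as variables, with $\theta=1$ for the first term. The integral in $z$ turns $V(x)$ and $V(y)$ into $\gamma_{\theta^2\tau}\star V(x')$ and $\gamma_{(1-\theta)^2\tau}\star V(x')$.
\end{proof}

Put $\varepsilon_k=h_k^{\alpha/2}+\sqrt{h_k/t_{k+1}}$. Lemma \ref{lem:dens} implies, for $k\ge1$,
\begin{equation}\label{epsk}
h_k^{\alpha/2}\bar\mu_{t_k}+h_k^{1/2}|\nabla\bar\mu_{t_k}|\le C\varepsilon_k\;\mu_0\star\gamma_{t_k}.
\end{equation}
The third lemma is a Schauder estimate in which the rough part of $\nabla^2u$ is separated from the part that is singular in time.

\begin{lemma}\label{lem:back}
Let $s=t_m-t>0$. Then $\sqrt s\,|\nabla u(t,x)|+s|\nabla^2u(t,x)|\le CW_s(x)$. For $F=\nabla u(t,\cdot)$ and $F=\nabla^2u(t,\cdot)$,
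$$|F(x)-F(y)|\le\frac Cs\Big(|x-y|^\alpha+\frac{|x-y|}{\sqrt s}\Big)\big(W_s(x)+W_s(y)\big).$$
The same holds with $t_m$ replaced by any terminal time in $(0,T]$.
\end{lemma}

\begin{proof}
Put $v(\tau,z)=u(t+s\tau,x+\sqrt sz)-c$ on $Q=[0,\frac12)\times B_1$. By (F1), for a suitable $c$ we have $|v|\le CW$, where $W=W_s(x)$. The function $v$ solves
$$\partial_\tau v+\tfrac12\widetilde a:\nabla^2v+\widetilde b\cdot\nabla v=0,$$
where $\widetilde a-\widetilde a(0,0)$ and $\widetilde b$ have $\mathcal C^\alpha(Q)$ norms at most $Cs^{\alpha/2}$. By (F2), $|v|_{\mathcal C^{2+\alpha}(Q')}\le CW$ on $Q'=[0,\frac14)\times B_{1/2}$. This proves the first claim.

Next, $\partial_\tau v+\frac12\widetilde a(0,0):\nabla^2v=R$ with $|R|_{\mathcal C^\alpha(Q')}\le Cs^{\alpha/2}W$. Let $\chi$ be a smooth cutoff that vanishes outside $Q'$ and equals one on $Q''=[0,\frac18)\times B_{1/4}$. Let $v_1$ solve this constant coefficient equation on $[0,\frac12]\times\R^d$, with right side $\chi R$ and zero terminal value. The Schauder estimate for the heat equation gives $|v_1|_{\mathcal C^{2+\alpha}}\le Cs^{\alpha/2}W$. The difference $v-v_1$ solves the homogeneous constant coefficient equation in $Q''$ and is bounded by $CW$. Its third derivatives are therefore bounded by $CW$ on $\{0\}\times B_{1/8}$, and
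$$|\nabla^2v(0,z)-\nabla^2v(0,0)|\le CW\big(s^{\alpha/2}|z|^\alpha+|z|\big),\qquad|z|\le\tfrac18.$$
Scaling back gives the second claim for $\nabla^2u$ when $|x-y|\le\sqrt s/8$. For $\nabla u$ in this range, use the bound on $\nabla^2v$. For $|x-y|>\sqrt s/8$ the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $t\in(t_k,t_{k+1}]$, $\tau=t-t_k$, $X=\bar X_{t_k}$ and $Y=\bar X_t$.

\smallskip\noindent\textsc{Step 1.} We show that
\begin{equation}\label{flow}
\dist_\alpha(\mu_t,\mu_{t_k})\le C\big(D_k+h_k^{\alpha/2}\varepsilon_k\big).
\end{equation}
For $k=0$ this is clear, because $\varepsilon_0\ge1$. Let $k\ge1$ and $\varphi\in\mathcal H_\alpha$. Write $P=P_{t_k,t}$, and let $\bar P$ be the operator with kernel $q_k(\tau;\cdot,\cdot)$. Then
$$\langle\mu_t-\mu_{t_k},\varphi\rangle=\langle\mu_{t_k}-\bar\mu_{t_k},P\varphi-\varphi\rangle+\langle\bar\mu_{t_k},P\varphi-\bar P\varphi\rangle+\E[\varphi(Y)-\varphi(X)].$$
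By (F1) and Lemma \ref{lem:back}, $|P\varphi-\varphi|\le C\tau^{\alpha/2}$ and $|\nabla P\varphi|\le C\tau^{(\alpha-1)/2}$. Using the first bound at distances above $\sqrt\tau$ and the second below, we get $P\varphi\in C\mathcal H_\alpha$. So the first term is at most $CD_k$. Both kernels have mass one, so \eqref{onestep} bounds the second term by $C(\tau^{\alpha/2}+D_k)\tau^{\alpha/2}$. The third is the mean of an antisymmetric function. Lemma \ref{lem:exch} with $V=1$ and \eqref{epsk} bound it by $Ch_k^{\alpha/2}\varepsilon_k$.

\smallskip\noindent\textsc{Step 2.} Let $k=m-1$, so that $s_k=h_k$. We may subtract any constant from $f$ when comparing the two kernels at a given starting point. Hence \eqref{onestep} and Lemma \ref{lem:dens} give $|e_k|\le C(h_k^{\alpha/2}+D_k)\Gamma_k$, without $D_k$ if $a$ does not depend on the measure. This is the claim for the last step.

\smallskip\noindent\textsc{Step 3.} Let $k\le m-2$. Then $t_m-t$ is comparable to $s_k$, and It\^o's formula gives
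\begin{equation}\label{ito}
e_k=\int_{t_k}^{t_{k+1}}\E\Big[\tfrac12\big(a_k(X)-\sfa(t,Y)\big):\nabla^2u(t,Y)+\big(b_k(X)-\sfb(t,Y)\big)\cdot\nabla u(t,Y)\Big]dt.
\end{equation}
Lemma \ref{lem:dens} and \eqref{slow} imply, for fixed $\theta\ge0$,
\begin{equation}\label{mom}
\E\big[|X-Y|^\theta\big(W_{s_k}(X)+W_{s_k}(Y)\big)\big]\le Ch_k^{\theta/2}\Gamma_k.
\end{equation}

First replace $a_k(X)$ and $b_k(X)$ in \eqref{ito} by $\sfa(t,X)$ and $\sfb(t,X)$. By \eqref{flow}, the coefficients change by at most $C(D_k+h_k^{\alpha/2}\varepsilon_k)$. By Lemma \ref{lem:back}, the integrand changes by at most this quantity times $Cs_k^{-1}\Gamma_k$. If $a$ does not depend on the measure, $D_k$ multiplies only $\nabla u$, which saves a factor $\sqrt{s_k}$.

It remains to bound $\E[(\phi(X)-\phi(Y)):F(Y)]$ for $(\phi,F)=(\sfa,\nabla^2u)$ and $(\phi,F)=(\sfb,\nabla u)$, taken at time $t$. For $k=0$, \eqref{mom} gives $Ch_0^{\alpha/2}s_0^{-1}\Gamma_0$, which suffices because $\varepsilon_0\ge1$. For $k\ge1$ we use the decomposition \eqref{split}. By Lemma \ref{lem:back} and \eqref{mom}, its first term has mean at most
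$$Cs_k^{-1}h_k^{\alpha/2}\Big(h_k^{\alpha/2}+\sqrt{h_k/s_k}\Big)\Gamma_k.$$
Its second term is antisymmetric and satisfies the hypothesis of Lemma \ref{lem:exch} with $V=Cs_k^{-1}W_{s_k}$. By \eqref{slow} and \eqref{epsk}, its mean is at most $Cs_k^{-1}h_k^{\alpha/2}\varepsilon_k\Gamma_k$. Integrating in $t$ ends the proof.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{thm:weak}}

For $f\in\mathcal H_\beta$ we have $W_s\le Cs^{\beta/2}$, hence $\Gamma_k\le Cs_k^{\beta/2}$. We sum Proposition \ref{prop:local} using \eqref{sums} and $h_k\le\min(3h,s_k)$. The three terms that do not involve $D_k$ are bounded by constant multiples of
$$h^\alpha\int_0^Ts^{\frac\beta2-1}ds,\qquad\int_0^\infty\min(3h,s)^{\frac{1+\alpha}2}s^{\frac{\beta-3}2}ds,\qquad h^{\frac{1+\alpha}2}\int_0^{t_m}t^{-\frac12}(t_m-t)^{\frac\beta2-1}dt.$$
Each is at most $Ch^{(\alpha+\beta)/2}$, because $0<\beta\le\alpha<1$ and $t_m\ge h$. Therefore
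$$\dist_\beta(\bar\mu_{t_m},\mu_{t_m})\le Ch^{(\alpha+\beta)/2}+C\sum_{k<m}h_ks_k^{\beta/2-1}D_k.$$
For $\beta=\alpha$, Gronwall's lemma gives $\max_kD_k\le Ch^\alpha$. Inserting this bound gives the result for every $\beta\le\alpha$.

Now let $m=M$ and $|f|_\infty+|Df|(\R^d)\le1$. Then $W_s\le1$, and the choice $c=f(x)$ gives $|W_s|_{L^1}\le C\sqrt s$. Use the first bound if $t_k<T/2$. Otherwise use the second, together with $\mu_0\star\gamma_{t_k}\le C$. In both cases $\Gamma_k\le C\sqrt{s_k}\le Cs_k^{\alpha/2}$, and the computation for $\beta=\alpha$ applies. \qed

\subsubsection*{Completion of the proof of Theorem \ref{thm:density}}

Take $m=M$ and $f$ continuous with compact support. The choice $c=0$ gives $\Gamma_k\le\langle\mu_0\star\gamma_T,|f|\rangle$. Both densities are continuous, so it suffices to show that the factors of $\Gamma_k$ in Proposition \ref{prop:local} sum to at most $C\rho$.

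We know that $D_k\le Ch^\alpha$. On both grids $h_k/s_k\le3/(M-k)$. The terms in $D_k$ thus sum to at most $Ch^\alpha\log M$. If $a$ does not depend on the measure, they sum to at most $Ch^\alpha\sum_kh_ks_k^{-1/2}\le Ch^\alpha$.

On the uniform grid, the other terms sum to at most
$$C\big(h^\alpha\log M+h^{\alpha/2}+h^{(1+\alpha)/2}\log M\big)\le Ch^{\alpha/2}.$$
On the graded grid, bound the two square roots by $(h_k/s_k)^{\alpha/2}$ and $(h_k/t_{k+1})^{\alpha/2}$, and use $h_k\le Chs_k^{2/3}$. By \eqref{sums} the other terms sum to at most
\[Ch^\alpha\int_0^T(T-t)^{\frac{2\alpha}3-1}\big((T-t)^{-\frac\alpha2}+t^{-\frac\alpha2}\big)\,dt\le Ch^\alpha.\tag*{\qed}\]

\subsection{Proof of Theorem \ref{thm:lip}}

All previous results are available with $\alpha=2/3$. They imply the theorem for bounded $M$, so we assume that $M$ is large. It\^o's formula gives $\dist_2(\mu_t,\mu_{t'})\le C|t-t'|$. Hence $\sfa$ and $\sfb$ are Lipschitz in $(t,x)$. We start again from \eqref{tele} and treat two cases together.

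\smallskip
\noindent\emph{Case A.} The function $f$ is in $\mathcal H_2$, and $m$ and the grid are arbitrary. Put $V_s=1$.

\noindent\emph{Case B.} The function $f$ is continuous with compact support, $m=M$, the grid is graded, and $a$ does not depend on the measure. Put $V_s=s^{-1}\gamma_s\star|f|$.

\smallskip
We split the indices $2\le k\le m-2$ into \emph{blocks}. For $r^2=2^{-j}T$, $j\ge0$, there are two blocks of scale $r$:
$$\{k:\ t_k\le s_k,\ r^2/2<t_k\le r^2\}\qquad\text{and}\qquad\{k:\ s_k<t_k,\ r^2/2<s_k\le r^2\}.$$
A block $I$ consists of consecutive indices, and $\sum_{k\in I}(h_{k-1}+h_k)\le Cr^2$. For $k\in I$ and $t\in[t_{k-1},t_{k+1}]$, the times $t$ are comparable to each other, the times $t_m-t$ are comparable to each other, and all are at least $r^2/C$. Given a nonempty block, fix $k_0\in I$ and put
$$G=\mu_0\star\gamma_{t_{k_0}},\qquad V=V_{s_{k_0}}.$$
Up to enlarging $\Lambda$, the functions $G$ and $V$ vary by a bounded factor on balls of radius $r$, and by a bounded factor when $k_0$ is changed.

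\begin{lemma}\label{lem:energy}
For every block $I$ of scale $r$ and every $x_1\in\R^d$,
$$\sum_{k\in I}h_k\int_{B(x_1,r)}|\nabla\bar\mu_{t_k}|\,dx\le Cr^{d+1}G(x_1).$$
\end{lemma}

\begin{proof}
Fix $k\in I$ and put $\tau=h_{k-1}\le Cr^2$ and $\nu=\bar\mu_{t_{k-1}}$. Let $\omega(x)=\exp(-|x-x_1|^2/r^2)$ and $\widetilde\omega=\omega^c$, where $c>0$ may decrease finitely many times. For $t\in\{t_{k-1},t_k\}$,
\begin{equation}\label{weight}
\int\widetilde\omega\,(\mu_0\star\gamma_t)^2dx\le Cr^dG(x_1)^2.
\end{equation}
Indeed $\mu_0\star\gamma_t(x)\le CG(x_1)\exp(|x-x_1|^2/(2\Lambda t))$, we have $t\ge r^2/C$, and $\Lambda$ may be taken as large as we wish.

Let $\lambda=1/(2L)$ and $\varsigma=(a_{k-1}-\lambda I)^{1/2}$, which is bounded and Lipschitz. Put
$$\Phi_z(x)=x+\tau b_{k-1}(x)+\sqrt\tau\,\varsigma(x)z,\qquad\psi=g(\lambda\tau I,\cdot).$$
With $Z$ a standard Gaussian vector,
$$\bar\mu_{t_k}(y)=\int\E\big[\psi(y-\Phi_Z(x))\big]\nu(x)\,dx.$$
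Let $\widetilde\mu$ be the contribution of the event $E=\{|Z|\le\tau^{-1/4}\}$ to this expectation. We have
$$(\psi+\sqrt\tau|\nabla\psi|)(y-\Phi_Z(x))\le Ce^{|Z|^2/4}\gamma_\tau(y-x)\qquad\text{and}\qquad\E\big[{\bf 1}_{E^c}e^{|Z|^2/4}\big]\le C\tau^2.$$
Hence
\begin{equation}\label{tail}
|\bar\mu_{t_k}-\widetilde\mu|+\sqrt\tau\,|\nabla(\bar\mu_{t_k}-\widetilde\mu)|\le C\tau^2\mu_0\star\gamma_{t_k}.
\end{equation}

On $E$ the Lipschitz constant of $\Phi_Z-\mathrm{Id}$ is at most $C\tau^{1/4}\le\frac12$, so $\Phi_Z$ is a bi-Lipschitz bijection. Let $\nu_Z$ be the density of the image of $\nu$ under $\Phi_Z$. Then $\widetilde\mu=\psi\star\E[{\bf 1}_E\nu_Z]$. Bessel's inequality for the orthonormal family $1,z_1,\dots,z_d$ in Gaussian space gives, for bounded $\zeta$,
$$(\psi\star\zeta)^2+\lambda\tau|\nabla\psi\star\zeta|^2\le\psi\star\zeta^2.$$
Together with the Cauchy-Schwarz inequality and a change of variables, this yields
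$$\int\omega\big(\widetilde\mu^2+\lambda\tau|\nabla\widetilde\mu|^2\big)\le\E\Big[{\bf 1}_E\int(\psi\star\omega)\nu_Z^2\Big]=\int\nu^2\,\E\Big[{\bf 1}_E\frac{(\psi\star\omega)(\Phi_Z)}{\det\nabla\Phi_Z}\Big].$$

We expand the last expectation. On $E$,
$$(\det\nabla\Phi_Z)^{-1}=1-\sqrt\tau\,\mathrm{div}(\varsigma Z)+O\big(\tau(1+|Z|^2)\big).$$
Also $|\psi\star\omega-\omega|\le C\tau r^{-2}\widetilde\omega$, and $|\nabla^i\psi\star\omega|\le Cr^{-i}\widetilde\omega$ for $i\le2$. Use Taylor's formula at order two for $(\psi\star\omega)(\Phi_Z)$. Since $\tau\le Cr^2$, the values of $\widetilde\omega$ on the segment $[x,\Phi_Z(x)]$ are at most $Ce^{|Z|^2/4}\widetilde\omega(x)$, after decreasing $c$. The terms linear in $Z$ have mean zero because $E$ is symmetric. The expectation is therefore at most $\omega+C\tau r^{-2}\widetilde\omega$. With \eqref{weight}, \eqref{tail} and Lemma \ref{lem:dens}, we obtain the energy inequality
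$$\int\omega\,\bar\mu_{t_k}^2+\frac\lambda2h_{k-1}\int\omega|\nabla\bar\mu_{t_k}|^2\le\int\omega\,\bar\mu_{t_{k-1}}^2+Ch_{k-1}r^{d-2}G(x_1)^2.$$
Sum over $k\in I$, bound the initial term by \eqref{weight}, and use $h_k\le h_{k-1}$. This gives
$$\sum_{k\in I}h_k\int\omega|\nabla\bar\mu_{t_k}|^2\le Cr^dG(x_1)^2.$$
The Cauchy-Schwarz inequality concludes.
\end{proof}

\begin{lemma}\label{lem:third}
In both cases $|\nabla u|+|\nabla^2u|\le CV_{t_m-t}$ for $t<t_m$. For every block $I$ of scale $r$ and every $x_1\in\R^d$,
$$\sum_{k\in I}\int_{t_k}^{t_{k+1}}\int_{B(x_1,r)}|\nabla^3u|\,dx\,dt\le Cr^{d+1}V(x_1).$$
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $s=t_m-t$. In Case A let $\ell$ be the affine Taylor polynomial of $f$ at $x$. In Case B let $\ell=0$. Put $v(\tau,z)=(u-\ell)(t+s\tau,x+\sqrt sz)$ on $[0,\frac12)\times B_1$. Then $|v|\le CsV_s(x)$. In Case B this follows from (F1). In Case A it follows from Taylor's formula and the boundedness of the coefficients.

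The function $v$ solves the rescaled equation, whose coefficients are Lipschitz. Its right side is $-s\,\sfb\cdot\nabla\ell$, which is zero in Case B and has Lipschitz norm at most $Cs$ in Case A. The first estimate in (F2) bounds $\nabla v$ and $\nabla^2v$ by $CsV_s(x)$ on a smaller cylinder, which proves the first claim.

The difference quotients of $v$ in $z$ therefore solve the rescaled equation with a right side bounded by $CsV_s(x)$. The second estimate in (F2) gives $|\nabla^3v|_{L^{d+2}}\le CsV_s(x)$ on $[0,\frac18)\times B_{1/4}$. After scaling back,
$$|\nabla^3u|_{L^{d+2}([t,t+s/8)\times B(x,\sqrt s/4))}\le CV_s(x).$$
The integration domain in the lemma has measure at most $Cr^{d+2}$ and is covered by a bounded number of such cylinders. H\"older's inequality gives the second claim.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{thm:lip}}

Let $k$ belong to a block $I$ of scale $r$. We repeat Step 3 of the proof of Proposition \ref{prop:local}. Put $D'_k=\dist_2(\bar\mu_{t_k},\mu_{t_k})$. Replacing $a_k,b_k$ by $\sfa,\sfb$ in \eqref{ito} costs at most $Ch_k^2\int GV+C\Delta_k$, where
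$$\Delta_k=h_kD'_k\quad\text{in Case A},\qquad\Delta_k=h_ks_k^{-1/2}D'_k\,\langle\mu_0\star\gamma_T,|f|\rangle\quad\text{in Case B}.$$
In Case B we used that $D'_k$ multiplies only $\nabla u$, which is bounded by Lemma \ref{lem:back}.

For almost every $t$, the mean of the first term in \eqref{split} is bounded by a multiple of
$$\int_0^1\E\big[|X-Y|^2\,|\nabla F|(X+\theta(Y-X))\big]d\theta\le Ch_k\int G\,|\nabla F|\,dx.$$
By Lemma \ref{lem:exch} with $\vartheta=1$, the mean of the second term is at most $Ch_k\int(G+|\nabla\bar\mu_{t_k}|)V\,dx$. Hence
$$|e_k|\le Ch_k\int_{t_k}^{t_{k+1}}\!\!\int\Big(G|\nabla^3u|+V|\nabla\bar\mu_{t_k}|+GV\Big)dx\,dt+C\Delta_k.$$
Multiply the estimates of Lemmas \ref{lem:energy} and \ref{lem:third} by $r^{-d}V(x_1)$ and $r^{-d}G(x_1)$ respectively, and integrate in $x_1$. We obtain
\begin{equation}\label{block}
\sum_{k\in I}|e_k|\le Cr\max_{k\in I}h_k\int GV\,dx+C\sum_{k\in I}\Delta_k.
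\end{equation}

In Case A, $\int GV=1$ and the scales $r$ are summable. The remaining indices $k\in\{0,1,m-1\}$ satisfy $|e_k|\le Ch$ by It\^o's formula, since $\nabla u$ and $\nabla^2u$ are bounded. Thus $D'_m\le Ch+C\sum_{k<m}h_kD'_k$, and Gronwall's lemma proves the first statement.

In Case B, normalise $f$ so that $\langle\mu_0\star\gamma_T,|f|\rangle=1$ for the final value of $\Lambda$. With $s=s_{k_0}\ge r^2/2$, we have $\int GV\le C/s$ and $\max_Ih_k\le Chs^{2/3}$. The first term in \eqref{block} is thus at most $Chrs^{-1/3}\le Chr^{1/3}$, which is summable over the blocks. Case A gives $\sum_k\Delta_k\le Ch$. For $k\in\{0,1,M-1\}$ we use Proposition \ref{prop:local} with $\alpha=2/3$. It gives $|e_0|+|e_1|\le Ch^{4/3}$ and $|e_{M-1}|\le Ch_{M-1}^{1/3}\le Ch$. Hence $|\langle\bar\mu_T-\mu_T,f\rangle|\le Ch$, which proves the second statement. \qed

\subsection{Proof of Corollary \ref{cor:part}}

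Let $H_k$ be the relative entropy of the law of the particle scheme at times $t_0,\dots,t_k$ with respect to that of $N$ independent copies of \eqref{euler}. Write $\E^0$ for the expectation under the latter law. The two transition kernels are Gaussian with the same covariance, so the chain rule gives
$$H_{k+1}-H_k\le Ch_k\E S_k,\qquad S_k=\sum_{i=1}^N\big|\langle\bar\mu^N_{t_k}-\bar\mu_{t_k},\widetilde b(t_k,\bar X^i_{t_k},\cdot)\rangle\big|^2.$$
Let $S_{k,i}$ be the $i$-th summand. Hoeffding's inequality, conditionally on $\bar X^i_{t_k}$, gives $\E^0e^{cNS_{k,i}}\le C$ for some $c>0$ depending on $d$ and $L$. By convexity $\E^0e^{cS_k}\le C$. The entropy inequality $\E\zeta\le H_k+\log\E^0e^\zeta$ then gives $\E S_k\le C(1+H_k)$. Since $H_0=0$, we get $H_M\le C$.

For a bounded function $\varphi\ne0$ put
$$\zeta=|\langle\bar\mu^N_T-\bar\mu_T,\varphi\rangle|,\qquad v=\big(\langle\bar\mu_T,\varphi^2\rangle/N\big)^{1/2}+|\varphi|_\infty/N.$$
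Bernstein's inequality gives $\E^0e^{c\zeta/v}\le C$, and the entropy inequality gives $\E\zeta\le Cv$. Take $\varphi=f$, and then $\varphi=K_\eta(x-\cdot)$. In the second case $v\le C_K(N\eta^d)^{-1/2}$, because $\bar\mu_T\le C$ by Lemma \ref{lem:dens}. Finally, Theorems \ref{thm:density} and \ref{thm:lip} bound $\bar\mu_T-\mu_T$ by $Ch^\alpha$ in $L^1$ and in $L^\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

The generator of \eqref{ex1} is $\varrho^{-1}\partial_x^2$. For a periodic solution $u$ of the backward equation, $\int_0^{2\pi}u\varrho\,dx$ is therefore constant in time. So $X_t$ is stationary modulo $2\pi$, and for $\xi=2^j$ and all $t$,
$$\E\cos(\xi X_t)=\tfrac\delta2\,\xi^{-\alpha}.$$

For the scheme, suppose that $t_k\ge T/8$ and $y=h_k\xi^2\ge1$, and put $\phi=\bar\mu_{t_k}e^{-y/\varrho}$. Then
$$\big|\E\cos(\xi\bar X_{t_{k+1}})\big|=\Big|\int\phi(x)\cos(\xi x)\,dx\Big|\le\tfrac12\big|\phi(\cdot+\pi/\xi)-\phi\big|_{L^1}\le Ce^{-2y/3}\big(\xi^{-1}|\nabla\bar\mu_{t_k}|_{L^1}+y\xi^{-\alpha}\big).$$
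By Lemma \ref{lem:dens}, $\xi^{-1}|\nabla\bar\mu_{t_k}|_{L^1}\le C\xi^{-1}h_k^{(\alpha-1)/2}\le C\xi^{-\alpha}$. Hence there is a constant $y_0$ such that
\begin{equation}\label{gap}
\E\cos(\xi X_{t_{k+1}})-\E\cos(\xi\bar X_{t_{k+1}})\ge\tfrac\delta4\,\xi^{-\alpha}\qquad\text{if }\ t_k\ge T/8\ \text{ and }\ h_k\xi^2\ge y_0.
\end{equation}

To prove (i), take $k=M-1$ and let $\xi$ be the smallest power of two with $h\xi^2\ge y_0$. Then $\xi$ is comparable to $h^{-1/2}$. The function $\cos(\xi\cdot)$ is bounded by one, and $\frac12\xi^{-\beta}\cos(\xi\cdot)$ belongs to $\mathcal H_\beta$. Both bounds follow from \eqref{gap}.

To prove (ii), note that the error $\mathcal E_M(w)=\E X'_T-\E\bar X'_T$ is a bounded linear functional of the periodic function $w$. By stationarity,
$$\mathcal E_M(w)=\sum_kh_k\theta(t_k)\big(\E w(X_{t_k})-\E w(\bar X_{t_k})\big)+O(h|w|_\infty).$$
On both grids, the steps that end in $[T/4,T/2]$ have length comparable to $h$, and they begin after $T/8$ when $M$ is large. So there is $\xi_M=2^{j_M}$, comparable to $h^{-1/2}$, for which \eqref{gap} applies to all these steps. For large $M$ this gives
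$$\mathcal E_M\big(\xi_M^{-\alpha}\cos(\xi_M\cdot)\big)\ge c\,\xi_M^{-2\alpha}-Ch\ge c'h^\alpha.$$
Choose the signs $\epsilon_j$ independently and uniformly. Given all the other signs, at least one of the two values of $\epsilon_{j_M}$ yields $|\mathcal E_M(w)|\ge c'h^\alpha$. This event therefore has probability at least $\frac12$ for every large $M$. By Fatou's lemma it occurs for infinitely many $M$ with probability at least $\frac12$, so a suitable sequence of signs exists. \qed

\end{document}
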